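\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\TV}{\textnormal{\tiny TV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Cutoff times for products of random walks]{Cutoff times and Peres' condition for products of random walks with moderate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the total variation cutoff for products of random walks on finite groups with moderate growth. Chen and Kumagai showed that it is equivalent to Peres' product condition when the walks are symmetric and, in discrete time, lazy. They also found the order of the cutoff time. We prove the equivalence, in both time settings, without symmetry, laziness or a lower bound on the diameters, and we allow central products as well as direct ones. For direct products we determine the asymptotic value of the cutoff time and the whole profile, in continuous time and, for lazy or symmetric walks, in discrete time. Products of Heisenberg groups serve as an illustration.
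\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with identity $id$, and let $Q$ be a probability whose support $E$ generates $G$. The triple $(G,Q,U)$ stands for the random walk with transition matrix $K(x,y)=Q(x^{-1}y)$, where $U$ is the uniform distribution. Its continuous time version is $H_t=e^{t(K-I)}$. The walk is symmetric if $Q(x)=Q(x^{-1})$ for all $x$. Put $\nu_m=K^m(id,\cdot)$, $\mu_t=H_t(id,\cdot)$ and
\[
 d_{\TV}(m)=\|\nu_m-U\|_{\TV},\quad T_{\TV}(\epsilon)=\min\{m\ge 0\,|\,d_{\TV}(m)\le\epsilon\},
\]
and define $d^{(c)}_{\TV}(t)$ and $T^{(c)}_{\TV}(\epsilon)$ from $\mu_t$ in the same way. The spectral gap and the absolute spectral gap are
\[
 \lambda=\min_\beta(1-\operatorname{Re}\beta),\qquad \lambda^*=\min_\beta(1-|\beta|),
\]
where $\beta$ runs over the eigenvalues of $K$ other than $1$. Then $\lambda^*\le\lambda\le 2$, and testing against an eigenfunction gives
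\begin{equation}\label{eq-lb}
 d^{(c)}_{\TV}(t)\ge \tfrac12e^{-\lambda t},\qquad d_{\TV}(m)\ge\tfrac12(1-\lambda^*)^m.
\end{equation}

Set $S=E\cup E^{-1}\cup\{id\}$ and $V(m)=|S^m|$, and let $\rho=\min\{m\ge1\,|\,S^m=G\}$ be the diameter. Following Diaconis and Saloff-Coste \cite{DS94}, we say that $G$ has $(A,d)$-moderate growth if
\[
 V(m)\ge A^{-1}(m/\rho)^d|G|,\quad\forall 1\le m\le\rho.
\]
Fix $A,d,\eta>0$. We write $\mathcal M$ for the class of walks on nontrivial groups that have $(A,d)$-moderate growth and satisfy $Q\ge\eta$ on $E$. The direct product of $(G_i,Q_i,U_i)_{i=1}^k$ with weights $p_i>0$, $\sum_ip_i=1$, is the walk on $G_1\times\cdots\times G_k$ that picks coordinate $i$ with probability $p_i$ and moves it according to $Q_i$.

Consider a family $\mathcal F=(G_n,Q_n,U_n)_{n=1}^\infty$ and the associated continuous time family $\mathcal F_c$. We call $\mathcal F$ lazy if $\inf_nQ_n(id)>0$. Whenever discrete time is concerned, we make the customary assumptions that the walks are aperiodic and that $T_{n,\TV}(\epsilon_0)\ra\infty$ for some $\epsilon_0\in(0,1)$. The family $\mathcal F$ has a cutoff, with cutoff time $t_n$, if
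\[
 d_{n,\TV}(\lceil at_n\rceil)\ra0\quad\forall a>1,\qquad d_{n,\TV}(\lfloor at_n\rfloor)\ra1\quad\forall a\in(0,1).
\]
It has a pre-cutoff if $d_{n,\TV}(\lceil bt_n\rceil)\ra0$ and $\liminf_nd_{n,\TV}(\lfloor at_n\rfloor)>0$ for some $b>a>0$ and $t_n>0$. For $\mathcal F_c$ one omits the rounding. Peres' product condition at level $\epsilon$ reads
\begin{equation}\label{eq-Peres}
 \lambda_n^*T_{n,\TV}(\epsilon)\ra\infty\quad\text{for }\mathcal F,\qquad
 \lambda_nT^{(c)}_{n,\TV}(\epsilon)\ra\infty\quad\text{for }\mathcal F_c.
\end{equation}
Our starting point is the following result of Chen and Kumagai.

\begin{prop}[Theorem 2.3(2) in \cite{CK17}]\label{p-CK}
Let the $n$th walk in $\mathcal F$ be a direct product of $k_n\ra\infty$ symmetric walks in $\mathcal M$, with diameters $\rho_{n,i}$ and weights $p_{n,i}$. Suppose that $\ell_{n,i}=p_{n,i}/\rho_{n,i}^2$ is nondecreasing in $i$, and that $\rho_{n,i}\ge4$ for $i=1$ and for all $i$ beyond a fixed index. Set $t_n=\max_i\log(i+1)/\ell_{n,i}$. For $\mathcal F_c$, the cutoff, the pre-cutoff, the product condition and $t_n\ell_{n,1}\ra\infty$ are equivalent. When they hold, the cutoff time has order $t_n$ and the window is $O(1/\ell_{n,1})$. The same is true of $\mathcal F$ if all supports contain $id$.
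\end{prop}

The asymptotic value of the cutoff time is left open in \cite[Remark 2.4(2)]{CK17}. The proof there uses the independence of the coordinates in continuous time and reaches discrete time through laziness. Without laziness this route is closed, since the two mixing times can have different orders (Example \ref{e-directed}).

We improve Proposition \ref{p-CK} in two ways. Theorem \ref{t-Peres} proves the equivalence of cutoff, pre-cutoff and (\ref{eq-Peres}) for all products of walks in $\mathcal M$, in discrete and continuous time. It also covers central products, whose coordinates are not independent in either setting. Theorem \ref{t-time} gives the cutoff time and the profile of direct products. Here is what it says about the main example of \cite{CK17}.

\begin{prop}\label{p-Heis}
Let $G_i$ be the Heisenberg group mod $i+2$, with standard generators $x,y$, and let $Q_i$ be uniform on $\{id,x^{\pm1},y^{\pm1}\}$. Fix $0<\gamma<1$ and put $w_i=i^2e^{-i^\gamma}$ and $q=\sum_{i\ge1}w_i$. Let the $n$th walk in $\mathcal F$ be the direct product of $(G_i,Q_i,U_i)_{i=1}^n$ with weights proportional to $w_i$. Then $\mathcal F$ and $\mathcal F_c$ have a cutoff with cutoff time
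\[
 \frac{5q(1-\gamma)}{8\pi^2}\,e^{n^\gamma}\log n.
\]
\end{prop}

Three recent papers, all in continuous time, are close to Theorem \ref{t-Peres}. Blachar, Hermon and Salez \cite{BHS26} prove that the product condition implies cutoff on abelian groups when the mixing time is at least of the order of the inverse of the smallest jump rate. This contains the abelian continuous time case of Theorem \ref{t-Peres} and gives a sharp window bound. Hermon, Huang and Salez \cite{HHS26} treat nilpotent groups under a degree condition, by reduction to the abelianization. Their condition fails, for instance, for large powers of a fixed group. Pedrotti and Salez \cite{PS26} bound the window of any Markov process by an inverse Poincar\'e constant of its law at time $t$. Our groups need not be nilpotent, and no degree condition is imposed on the product.

The proof of Theorem \ref{t-Peres} borrows from these works. As in \cite{BHS26}, we count the uses of each generator. As in \cite{HHS26}, we show that commutators are irrelevant, although we do so factor by factor and in operator norm. As in \cite{PS26}, we follow the part of the law that has bounded density. The conclusion then comes from Borell's reverse hypercontractive inequality \cite{B82}; see \cite{MOS13} for its use on pairs of large sets. As for Theorem \ref{t-time}, the Gaussian approximation of product chains is due to Lubetzky and Sly \cite{LS14}, and cutoff times of the form $\max_i\log i/(2\lambda_i)$ appear in \cite{BLY06}. The work lies in the uniform estimates for non-symmetric factors and in the passage to discrete time.

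Section \ref{s-main} contains the main theorems, the proof of Proposition \ref{p-Heis} and examples on the hypotheses. Section \ref{s-proof} contains the proofs of the theorems. Three auxiliary lemmas are proved in the appendix.

Throughout, $c$ and $C$ are positive constants that depend only on $A,d,\eta$ and may change from line to line. We drop the index $n$ when no confusion can arise. The derived subgroup of $G$ is $G'$, the standard normal distribution function is $\Phi$, and $a_n\asymp b_n$ means that $a_n/b_n$ is bounded away from $0$ and $\infty$.

\section{Main theorems and applications}\label{s-main}

\subsection{Framework and main theorems}

\begin{defn}\label{d-central}
Let $G$ be generated by subgroups $G_1,\dots,G_k$ such that $G_i$ and $G_j$ commute elementwise for $i\ne j$. Given walks $(G_i,Q_i,U_i)$ and weights $p_i$, the walk on $G$ driven by $Q=\sum_ip_iQ_i$ is called their \emph{central product}. Let $\bar Q_i$ be the image of $Q_i$ in
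\[
 \bar G_i=G\Big/\prod_{j\ne i}G_j.
\]
The product is \emph{admissible} if, for every $i$, $Q_i\ge\eta$ on its support $E_i$ and the walk driven by $\bar Q_i$ belongs to $\mathcal M$. We write $\rho_i$ for the diameter of this walk.
\end{defn}

For a direct product $\bar G_i=G_i$, so every direct product of walks in $\mathcal M$ is admissible. In general, $\bar G_i$ is the quotient of $G_i$ by the central subgroup $G_i\cap\prod_{j\ne i}G_j$. The central products are exactly the quotients of direct products. The Heisenberg group of dimension $2k+1$ over $\Z_m$ is an admissible example.

\begin{thm}\label{t-Peres}
Let $\mathcal F$ be a family of admissible central products, with arbitrary numbers of factors and arbitrary weights. For each of $\mathcal F$ and $\mathcal F_c$, the following are equivalent.
\begin{itemize}
\item[(i)] The family has a cutoff.
\item[(ii)] The family has a pre-cutoff.
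\item[(iii)] The product condition \textnormal{(\ref{eq-Peres})} holds for some $\epsilon\in(0,1)$.
\item[(iv)] The product condition \textnormal{(\ref{eq-Peres})} holds for all $\epsilon\in(0,1)$.
\end{itemize}
\end{thm}

Next, consider a direct product. Let $\lambda_i$ be $p_i$ times the spectral gap of the $i$th factor, and label the factors so that $\lambda_1\le\cdots\le\lambda_k$. The gap of the product is then $\lambda=\lambda_1$. Let $\chi_i(t)$ be the $L^2(U_i)$-distance from $1$ of the density of the $i$th factor, run alone in continuous time for time $t$. Set
\[
 \tau=\max_{1\le i\le k}\frac{\log(i+1)}{2\lambda_i},\qquad
 \sigma(t)^2=\sum_{i=1}^k\chi_i(p_it)^2,\qquad \Psi(x)=2\Phi(x/2)-1.
\]

\begin{thm}\label{t-time}
Let $\mathcal F$ be a family of direct products of walks in $\mathcal M$.
\begin{itemize}
\item[(1)] For every walk in the family and every $t\ge0$,
\[
 \big|d^{(c)}_{\TV}(t)-\Psi(\sigma(t))\big|\le Ce^{-c\lambda t}.
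\]
\item[(2)] $\mathcal F_c$ has a cutoff if and only if $\lambda\tau\ra\infty$. In that case $\tau$ is a cutoff time, $\sup_t|d^{(c)}_{\TV}(t)-\Psi(\sigma(t))|\ra0$ and, for all $\epsilon,\delta\in(0,1)$,
\[
 T^{(c)}_{\TV}(\epsilon)=\tau+O\Big(\frac{\log(\lambda\tau)}{\lambda}\Big),\qquad
 T^{(c)}_{\TV}(\epsilon)-T^{(c)}_{\TV}(\delta)=O\Big(\frac1\lambda\Big).
\]
\item[(3)] If $\mathcal F$ is lazy, or if its walks are symmetric, then \textnormal{(2)} also holds for $\mathcal F$, $d_{\TV}$ and $T_{\TV}$, with $t$ restricted to integers.
\end{itemize}
\end{thm}

\begin{rem}
(1) By Proposition \ref{p-one} below, $\lambda_i\asymp p_i/\rho_i^2$ even without symmetry. Hence $\lambda\tau\ra\infty$ is the diameter condition of Proposition \ref{p-CK}, which is thus a special case of Theorems \ref{t-Peres} and \ref{t-time}. If $k$ is bounded, then so is $\lambda\tau$, and $\mathcal F_c$ has no pre-cutoff.

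(2) In \cite{CK17}, growth is measured by the powers of a symmetric support $E$ instead of $S$. If $E^m=G$ for some $m$, the Cayley graph has a closed walk of odd length at most $2\rho+1$, so $E^{3\rho+1}=G$. The two diameters therefore differ by a factor of at most $4$, and the hypothesis of \cite{CK17} implies ours with $4^dA$ in place of $A$.

(3) Outside the cases of Theorem \ref{t-time}, we obtain neither a formula for the cutoff time nor a quantitative window. We also do not address whether Theorem \ref{t-Peres} holds with no growth hypothesis. For $k=1$, that would be Peres' question for all Cayley graphs of bounded degree.
\end{rem}

\subsection{An application}

\begin{proof}[Proof of Proposition \ref{p-Heis}]
The factors have $(48,3)$-moderate growth by \cite[Lemma 4.1]{DS94}. The smallest nonzero eigenvalue of $I-K_i$ that comes from a linear character is $\frac25(1-\cos\frac{2\pi}{i+2})$. Every central element has the form $[x^a,y^b][x^l,y]$ with $a,b,l=O(\sqrt i)$. By (\ref{eq-Poincare}) below, the remaining eigenvalues are at least $c/i$. So the gap of the $i$th factor is $(1+o(1))4\pi^2/(5i^2)$. Any fixed number of initial factors contributes $O(\log n)$ to $\tau$, whence
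\[
 \tau=(1+o(1))\frac{5q}{8\pi^2}\max_{1\le j\le n}\log(j+1)\,e^{(n+1-j)^\gamma}.
\]
Put $M=n^{1-\gamma}$. By concavity, $(n+1-j)^\gamma\le n^\gamma-\gamma(j-1)/M$, so the maximum is at most $e^{n^\gamma}(\log M+O(1))$. The choice $j=\lfloor M/\log M\rfloor$ attains this bound asymptotically. Since $\lambda\tau\asymp\log n$, Theorem \ref{t-time} applies.
\end{proof}

\subsection{Examples}

\begin{ex}[Directed cycles]\label{e-directed}
Take $n-1$ copies of $\Z_n$ and one copy of $\Z_{n+1}$, with $Q_i(1)=1$ and $p_i=1/n$. The product is aperiodic and $\tau\asymp n^3\log n$. However, $K$ has the eigenvalue
\[
 (1-1/n)e^{2\pi\ii/n}+(1/n)e^{2\pi\ii/(n+1)},
\]
of modulus $1-O(n^{-5})$. By (\ref{eq-lb}), $T_{\TV}(1/4)\ge cn^5$. Thus the extra hypothesis in Theorem \ref{t-time}(3) cannot be dropped, although Theorem \ref{t-Peres} still applies.
\end{ex}

\begin{ex}[Rare jumps]
We recall Pak's example; see \cite{CS08}. Let $Q_0$ drive the simple random walk on $\Z_2^n$, and put $Q=(1-\theta)Q_0+\theta U$ with $\theta=1/(n\log n)$. Then $\lambda\ge1/n$ and $d^{(c)}_{\TV}(an\log n)\ra e^{-a}$ for $0<a<1/4$. So the product condition holds and there is no cutoff. This walk has diameter $1$, which shows that the bound $Q\ge\eta$ is needed in Theorem \ref{t-Peres}. It is also a central product of walks on groups of order $2$, which shows that the $\bar G_i$ cannot be allowed to be trivial.
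\end{ex}

\begin{ex}[The error term]
Take $\lfloor e^{2n}\rfloor$ copies of $\Z_2$, with $Q_i(1)=1$ and $p_i$ proportional to $\max\{n,\log(i+1)\}$. Then $\lambda\tau=n/2$, and for $0\le u\le1$,
\[
 \sigma((1+u)\tau)^2\ge\sum_{e^n\le i\le e^{2n}}(i+1)^{-1-u}\ge cne^{-2nu}.
\]
Taking $u=(\log n)/(4n)$ gives $T^{(c)}_{\TV}(\epsilon)-\tau\ge(\log n)/(8\lambda)$ for large $n$. The logarithm in Theorem \ref{t-time}(2) is therefore necessary.
\end{ex}

\section{Constructions and proofs}\label{s-proof}

\subsection{Technical supports}

Besides classical limit theorems, we use the following results.

\begin{prop}\label{p-quoted}
\begin{itemize}
\item[(a)] \textnormal{(Jordan)} A finite subgroup of $GL_D(\mathbb C)$ has an abelian normal subgroup whose index is bounded in terms of $D$.
\item[(b)] \textnormal{(Nikolov and Segal \cite{NS07})} For each $r$ there is $w$ such that, in every finite group with $r$ generators, each element of the derived subgroup is a product of $w$ commutators.
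\item[(c)] \textnormal{(Breuillard and Tointon \cite[Theorem 1.1]{BT16})} For each $B\ge1$ there are $n_0$ and $B'$ with the following property. Let $S$ be a finite symmetric subset of a group, containing $id$. If $|S^{2l+1}|\le B|S^l|$ for some $l\ge n_0$, then $|S^{2m}|\le B'|S^m|$ for all $m\ge l$.
\item[(d)] \textnormal{(Borell \cite{B82})} Let $\xi,\xi'$ be jointly Gaussian standard vectors with cross-covariance $rI$, $0<r<1$. For $f,g\ge0$, one has $\E f(\xi)g(\xi')\ge\|f\|_{1-r}\|g\|_{1-r}$, where $\|f\|_p=(\E f(\xi)^p)^{1/p}$.
\item[(e)] \textnormal{(Berger; see \cite{P66})} If $|\langle Mv,v\rangle|\le r$ for all complex unit vectors $v$, then $\|M^m\|\le2r^m$ for all $m$.
\end{itemize}
\end{prop}

Let $Q$ be a probability on a possibly infinite group, with $Q\ge\eta$ on its support, and define $S$ and $\mu_t$ as before. The norm $\|\cdot\|_2$ refers to $U$, except in Lemmas \ref{l-flat} and \ref{l-Nash}, where it refers to counting measure. Put
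\[
 \mathcal E(f)=\frac12\sum_sQ(s)\|f(\cdot\,s)-f\|_2^2.
\]
Then $\frac{d}{dt}\|f*\mu_t\|_2^2=-2\mathcal E(f*\mu_t)$ and $\|f*Q-f\|_2^2\le2\mathcal E(f)$. The triangle inequality gives
\begin{equation}\label{eq-path}
 \|f(\cdot\,g)-f\|_2^2\le2m^2\mathcal E(f)/\eta,\quad\forall g\in S^m.
\end{equation}
Suppose that $S^m$ contains a normal subgroup and that $f$ sums to zero on each of its cosets. Averaging (\ref{eq-path}) over the subgroup yields
\begin{equation}\label{eq-Poincare}
 \|f\|_2^2\le m^2\mathcal E(f)/\eta,\qquad\text{and hence}\qquad\|f*\mu_t\|_2\le e^{-\eta t/m^2}\|f\|_2.
\end{equation}

The next proposition treats a single factor. For symmetric walks it is essentially contained in \cite{DS94}. Non-symmetric walks on nilpotent quotients were studied in \cite{DS95}.

\begin{prop}\label{p-one}
Let $(G,Q,U)\in\mathcal M$, $h_t=\mu_t/U$ and $\chi(t)=\|h_t-1\|_2$. Then $c\le\lambda\rho^2\le C$. For all $t,u\ge0$,
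\begin{equation}\label{eq-one1}
 \chi(t)\ge e^{-\lambda t},\qquad e^{-2u}\chi(t)\le\chi(t+u)\le e^{-c\lambda u}\chi(t).
\end{equation}
For $t\ge C/\lambda$,
\begin{equation}\label{eq-one2}
 \chi(t)\le C(\lambda t)^Ce^{-\lambda t},\quad\|h_t-1\|_\infty\le Ce^{-c\lambda t},\quad\mathcal E(h_t)\le C\lambda e^{-c\lambda t}.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{eq-Poincare}) with $m=\rho$, we have $\lambda\ge\eta/\rho^2$. In proving $\lambda\le C/\rho^2$ we may assume that $\rho$ exceeds a large constant, since $\lambda\le2$.

\emph{Step 1: a slowly varying character.} Let $|g|$ be the word length with respect to $S$. This function has $\mathcal E\le1/2$. Its variance is at least $c\rho^2$, because balls of radius $\lfloor\rho/4\rfloor$ have $U$-measure at least $c$. Decomposing the regular representation, we find a nontrivial irreducible unitary representation $\pi$ and a unit vector $v$ such that
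\[
 \|\pi(g)v-v\|\le C|g|/\rho,\quad\forall g\in G.
\]
So $|\langle\pi(g)v,v\rangle|\ge1/2$ on a ball of radius $c\rho$. The mean square of this coefficient is $1/\dim\pi$, and therefore $\dim\pi\le C$.

By Proposition \ref{p-quoted}(a), there is a normal subgroup $G_0$ of index $J\le C$ with $\pi(G_0)$ abelian. Choose coset representatives $Y\subset S^J$ with $id\in Y$. If $\pi$ were trivial on $G_0$, every $g$ would move $v$ by at most $CJ/\rho<1$, contradicting $\sum_g\pi(g)v=0$. By irreducibility, $G_0$ therefore fixes no nonzero vector. Decompose $v$ according to the characters of $G_0$ and take the largest component. Its character $\psi$ is nontrivial and satisfies $|\psi(g)-1|\le C|g|/\rho$ on $G_0$.

\emph{Step 2: the gap.} Let $W$ be the space of functions with $F(gx)=\psi(g)F(x)$ for $g\in G_0$ and $x\in G$. It has dimension $J$, is invariant under $K$, and consists of functions of mean zero. Take $F\in W$ equal to $1$ on $Y$. For $y\in Y$ and $s\in E$ we have $ys=gy'$ with $y'\in Y$, $g\in G_0$ and $|g|\le2J+1$. Hence
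\[
 F(xs)=F(x)e^{\ii\alpha(\bar x,s)},\qquad|\alpha|\le C/\rho,
\]
where $\bar x=G_0x$ and $\alpha$ is real. Let $b$ be the mean of $\bar\alpha=\sum_sQ(s)\alpha(\cdot,s)$ on $G/G_0$. By (\ref{eq-Poincare}) on this group of order $J$, the equation $(I-K)\phi=\bar\alpha-b$ has a solution with $|\phi|\le C/\rho$.

Let $\Theta_m$ be the sum of $\alpha$ over the first $m$ steps of the walk $X_m$ started at $id$. Then $\Theta_m-mb+\phi(\bar X_m)$ is a martingale with increments bounded by $C/\rho$. Also $|b|\le C/\rho$. If $N$ is an independent Poisson variable of mean $t$, it follows that $\Var\Theta_N\le C(1+t)/\rho^2$. Thus, for $t_1=c\rho^2$,
\[
 |H_{t_1}F(id)|=|\E e^{\ii\Theta_N}|\ge1-\tfrac12\Var\Theta_N\ge\tfrac12.
\]
The restriction $M$ of $H_{t_1/J}$ to $W$ is a contraction in the supremum norm, and $\|M^J\|\ge1/2$. If $r$ is its spectral radius, the Cayley--Hamilton theorem gives $\|M^J\|\le(1+r)^J-1$. Hence $c\le r\le e^{-\lambda t_1/J}$, and $\lambda\le C/\rho^2$.

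\emph{Step 3: the remaining bounds.} Let $\Pi$ be the projection on constants. Then $\chi(t)$ is the Hilbert--Schmidt norm of $H_t-\Pi$, so it is at least the spectral radius $e^{-\lambda t}$. The rest of (\ref{eq-one1}) follows from $\|I-K\|\le2$ and (\ref{eq-Poincare}).

By Lemma \ref{l-Nash}, $\chi(t_0)\le C$ for $t_0=C\rho^2$. Now put $M=H_{t_0}-\Pi$ and $r=e^{-\lambda t_0}\ge c$. The operator $M$ is an orthogonal sum of blocks $M_\pi$, each of size $\dim\pi$ and repeated $\dim\pi$ times. If $\|M_\pi\|>r$, then $\dim\pi\le\chi(t_0)^2/r^2\le C$. In Schur triangular form, such a block is a diagonal matrix of norm at most $r$ plus a strictly triangular matrix of norm at most $2$. So
\[
 \|M_\pi^j\|\le\sum_{l<\dim\pi}\binom jl2^lr^{j-l}\le Cj^Cr^j,\quad\forall j\ge1.
\]
The other blocks satisfy $\|M_\pi^j\|\le r^j$. As $\chi((j+1)t_0)\le\|M^j\|\chi(t_0)$, the first bound in (\ref{eq-one2}) follows. The second follows from $\|h_t-1\|_\infty\le\chi(t/2)^2$. Finally, $h_{t+u}=\mu_u*h_t$, and left convolution by $\mu_u$ does not increase $\mathcal E$. Since $(\chi^2)'=-2\mathcal E(h_t)$, we get $\mathcal E(h_t)\le\chi(t/2)^2/t$, which gives the third bound.
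\end{proof}

\subsection{Proof of Theorem \ref{t-Peres}}

Fix an admissible central product. The image of $Q$ in $\bar G_i$ is $p_i\bar Q_i+(1-p_i)\delta_{id}$. By Proposition \ref{p-one},
\begin{equation}\label{eq-gap}
 \lambda^*\le\lambda\le Cp_i/\rho_i^2,\quad\forall 1\le i\le k.
\end{equation}

Call a formal word in the letters of $E_i$ and their inverses \emph{balanced} if every letter has exponent sum zero. A commutator of two elements of $G_i$ depends only on their images in $\bar G_i$. It is therefore represented by a balanced word of length at most $4\rho_i$. Since $|E_i|\le1/\eta$ and $|\bar G_i|\le C\rho_i^d$, Proposition \ref{p-quoted}(b) provides $w\le C$ such that
\begin{equation}\label{eq-words}
\begin{gathered}
 \text{each element of $G_i'$ is a balanced word of length at most $4w\rho_i$,}\\
 |G_i'|\le|\bar G_i|^{2w}\le C\rho_i^C.
\end{gathered}
\end{equation}

\begin{lem}\label{l-contract}
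On the functions of mean zero in $L^2(U)$, one has $\|H_t\|\le e^{-c\lambda t}$ and $\|K^m\|\le2(1-c\lambda^*)^m$.
\end{lem}

\begin{proof}
It suffices to consider $K_\pi=\sum_sQ(s)\pi(s)$ for a nontrivial irreducible unitary representation $\pi$. If $\dim\pi=1$, then $K_\pi$ is an eigenvalue and the bounds are clear. Otherwise some $G_i'$ acts nontrivially. Being normal in $G$, it fixes no nonzero vector. So, given a unit vector $v$, some $g\in G_i'$ has $\|\pi(g)v-v\|\ge1$.

Let $|\omega|=1$. The value of a balanced word is unchanged if each $\pi(s)$ is replaced by $\omega\pi(s)$. By (\ref{eq-words}), some $s\in E_i$ then satisfies $\|\omega\pi(s)v-v\|\ge c/\rho_i$. Using (\ref{eq-gap}), we obtain
\[
 1-\operatorname{Re}\big(\omega\langle K_\pi v,v\rangle\big)=\frac12\sum_sQ(s)\|\omega\pi(s)v-v\|^2\ge\frac{cp_i}{\rho_i^2}\ge c\lambda.
\]
The case $\omega=1$ gives the bound on $H_t$. Letting $\omega$ vary gives $|\langle K_\pi v,v\rangle|\le1-c\lambda$, and Proposition \ref{p-quoted}(e) gives the bound on $K^m$.
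\end{proof}

We now record how often each generator is used. Let $\Gamma_i$ be the subgroup of $G_i\times\Z^{E_i}$ generated by the elements $(s,e_s)$, $s\in E_i$, where $(e_s)$ is the standard basis. Let $\tilde\mu_{i,t}$ be the law at time $t$ of the walk on $\Gamma_i$ that jumps by $(s,e_s)$ at rate $Q_i(s)$. The kernel of the projection $\Gamma_i\ra\Z^{E_i}$ is $\Gamma_i'=G_i'\times\{0\}$. A function or measure on $\Gamma_i$ is called \emph{flat} if it is constant on each coset of $\Gamma_i'$.

\begin{lem}\label{l-flat}
For every $\theta>0$ there is $L=L(\theta,A,d,\eta)$ such that, for $t\ge L\rho_i^2$, the measure $\tilde\mu_{i,t}$ dominates a nonnegative flat measure of mass at least $1-\theta$.
\end{lem}

\begin{proof}
Drop the index $i$. Put $e=|E|$ and $R=(4w+e)\rho$, and let $V$ be the volume growth function of $\Gamma$. By (\ref{eq-words}), the ball of radius $4w\rho$ contains $\Gamma'$, and there is a constant $D=D(A,d,\eta)$ with
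\[
 |\Gamma'|\rho^e\le V(R)\le|\Gamma'|(2R+1)^e\le R^D.
\]
We claim that
\begin{equation}\label{eq-liftgrowth}
 V(m)\ge c(m/R)^CV(R),\quad\forall1\le m\le R.
\end{equation}
This is trivial for bounded $R$, so let $R$ be large. For $m\le\sqrt R$, it follows from $1\ge(m/R)^{2D}V(R)$. Between $R^{1/4}$ and $\sqrt R$ there is room for more than $\frac16\log_3R$ successive triplings of the radius. As $V(R)\le R^D$, some integer $l$ in this range has $V(3l)\le3^{6D}V(l)$. Proposition \ref{p-quoted}(c) gives $V(2m)\le CV(m)$ for all $m\ge\sqrt R$, and (\ref{eq-liftgrowth}) follows.

By Lemma \ref{l-Nash}, $\|\tilde\mu_t\|_2^2\le C/(|\Gamma'|\rho^e)$ for $t\ge C\rho^2$. Let $P$ be averaging over cosets of $\Gamma'$. Since $\Gamma'$ is normal, $\tilde\mu_t-P\tilde\mu_t$ is the convolution square of $\tilde\mu_{t/2}-P\tilde\mu_{t/2}$. For $t=L\rho^2$ with $L$ large, the Cauchy--Schwarz inequality and (\ref{eq-Poincare}) yield
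\[
 \|\tilde\mu_t-P\tilde\mu_t\|_\infty\le\|\tilde\mu_{t/2}-P\tilde\mu_{t/2}\|_2^2\le a:=\frac{Ce^{-cL}}{|\Gamma'|\rho^e}.
\]
Thus $\tilde\mu_t$ dominates the flat measure $(P\tilde\mu_t-a)_+$. By Chebyshev's inequality, all $e$ counts lie within $L\rho$ of their means with probability at least $1-1/L$. This event consists of at most $(3L\rho)^e$ cosets. So the flat measure has mass at least $1-1/L-C(3L)^ee^{-cL}$, which exceeds $1-\theta$ for large $L$. Convolving it with $\tilde\mu_u$ preserves its mass and flatness, and this covers later times.
\end{proof}

Let $Z_i(t)=(X_i(t),N_i(t))$, $1\le i\le k$, be independent copies of these walks, the $i$th run at speed $p_i$. Write $Z=(Z_i)_i$ and $N=(N_i)_i$. The coordinates of $N$ are independent Poisson processes of rates $p_iQ_i(s)$.

\begin{prop}\label{p-meet}
Given $\epsilon,\delta\in(0,1)$, there are $\kappa,L>0$, depending only on $\epsilon,\delta,A,d,\eta$, with the following property. Suppose that $p_it\ge L\rho_i^2$ for all $i$. If $\mathcal A$ is an event determined by $Z(t)$, $\mathcal B$ is an event determined by $Z((1+\delta)^2t)$, and both have probability at least $\epsilon$, then $\Pp(\mathcal A\cap\mathcal B)\ge\kappa$.
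\end{prop}

\begin{proof}
Put $t'=(1+\delta)t$, $t''=(1+\delta)t'$ and $r=(1+\delta)^{-1/2}$. Consider the conditional expectation operators
\[
 L^2(Z_i(t''))\xrightarrow{\ R_i\ }L^2(Z_i(t'))\xrightarrow{\ P_i\ }L^2(Z_i(t)).
\]
Let $\Pi_i$ be the orthogonal projection of $L^2(Z_i(t'))$ onto the functions of $N_i(t')$.

We have $R_ig(z)=\sum_y\tilde\mu_{i,u}(y)g(zy)$ with $u=p_i(t''-t')\ge\delta L\rho_i^2$. Fix a small $\theta>0$. For large $L$, Lemma \ref{l-flat} splits $\tilde\mu_{i,u}$ into a nonnegative flat measure and a nonnegative remainder of mass at most $\theta^2$. The flat measure contributes a flat function of $z$. The square of the other contribution is at most $\theta^2R_i(g^2)(z)$, by the Cauchy--Schwarz inequality. Hence $\|(I-\Pi_i)R_i\|\le\theta$, and so
\[
 \|P_iR_i-P_i\Pi_iR_i\|\le\theta.
\]
On functions of $N_i(t')$, the operator $P_i$ is conditional expectation given $N_i(t)$. By Lemma \ref{l-Poisson}, $P_i\Pi_iR_i$ has norm at most $r$ on functions of mean zero, and then $P_iR_i$ has norm at most $r+\theta$ there. Lemma \ref{l-tensor} gives
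\[
 \Pp(\mathcal A\cap\mathcal B)=\Big\langle\mathbf 1_{\mathcal A},\Big(\bigotimes_iP_iR_i\Big)\mathbf 1_{\mathcal B}\Big\rangle
 \ge\Big\langle\mathbf 1_{\mathcal A},\Big(\bigotimes_iP_i\Pi_iR_i\Big)\mathbf 1_{\mathcal B}\Big\rangle-\frac{\theta}{1-r-\theta}.
\]
The last inner product equals $\E[\Pp(\mathcal A|N(t))\,\Pp(\mathcal B|N(t'))]$. Every coordinate of $N(t)$ has mean at least $\eta L$. So, for large $L$, Lemma \ref{l-Poisson} bounds this expectation below by $\frac12\epsilon^{2/(1-r)}$. Take $\kappa=\frac14\epsilon^{2/(1-r)}$, and choose $\theta$ and then $L$ accordingly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-Peres} (The discrete time case)]
Clearly (i) implies (ii). Assume (ii). Then $t_n\ra\infty$, so (\ref{eq-lb}) forces $\lambda^*t_n\ra\infty$. Moreover $T_{\TV}(\epsilon)\ge at_n$ for small $\epsilon$ and large $n$. This gives (iii). Under (i) all mixing times are asymptotically equal, so (i) also implies (iv), and (iv) trivially implies (iii). To deduce (i) from (iii), we show that
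\begin{equation}\label{eq-claim}
 \lambda^*m_n\ra\infty,\quad\limsup_nd_{\TV}(m_n)<1\quad\Longrightarrow\quad d_{\TV}(\lceil am_n\rceil)\ra0\quad\forall a>1.
\end{equation}

Write $m=m_n$ and $f_j=\nu_j/U$, and suppose that $d_{\TV}(m)\le1-\epsilon$. Markov's inequality gives $U(f_j>M)\le1/M$ for every $M>0$. Hence
\[
 \nu_j(f_j\le2/\epsilon)\ge\epsilon/2,\quad\forall j\ge m.
\]
Since the subgroups $G_i$ commute, $X(t)=\prod_iX_i(t)$ is the continuous time walk on $G$. Let $J(t)$ be the sum of all coordinates of $N(t)$. This is a Poisson process of rate one, and given $J(t)=j$, the law of $X(t)$ is $\nu_j$. Fix $\delta\in(0,1)$, put $t=(1+\delta)m$ and $t''=(1+\delta)^2t$, and define
\[
 \mathcal A=\{f_{J(t)}(X(t))\le2/\epsilon\},\qquad\mathcal B=\{f_{J(t'')}(X(t''))>M\}.
\]
As $m\ra\infty$, we have $\Pp(J(t)\ge m)\ra1$, so $\Pp(\mathcal A)\ge\epsilon/3$ for large $n$.

Condition on $J(t)$, $J(t'')$ and $X(t)^{-1}X(t'')$. The conditional law of $X(t)$ is still $\nu_{J(t)}$, and its restriction to $\mathcal A$ is at most $(2/\epsilon)U$. By translation invariance, the same bound holds for the conditional law of $X(t'')$ restricted to $\mathcal A$. Therefore
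\[
 \Pp(\mathcal A\cap\mathcal B)\le2/(\epsilon M).
\]
Let $0<\epsilon'\le\epsilon/3$, take $\kappa$ from Proposition \ref{p-meet} for $\epsilon'$ and $\delta$, and set $M=3/(\epsilon\kappa)$. By (\ref{eq-gap}), $\min_ip_it/\rho_i^2\ra\infty$. The proposition thus forces $\Pp(\mathcal B)<\epsilon'$ for large $n$.

Since $\Pp(J(t'')\le(1+\delta)t'')\ra1$, some $j\le(1+\delta)^4m$ has $\nu_j(f_j>M)\le2\epsilon'$. Apply Lemma \ref{l-contract} to the density $f_j\mathbf 1_{\{f_j\le M\}}$. With $u=\lceil\delta m\rceil$, this gives
\[
 d_{\TV}(j+u)\le2\epsilon'+M(1-c\lambda^*)^u=2\epsilon'+o(1).
\]
As $\epsilon'$ and $\delta$ are arbitrarily small, (\ref{eq-claim}) follows.

Now assume (iii) and put $t_n=T_{\TV}(\epsilon)$. By (\ref{eq-claim}), $d_{\TV}(\lceil at_n\rceil)\ra0$ for $a>1$. Suppose that $d_{\TV}(\lfloor at_n\rfloor)$ stays away from $1$ along a subsequence, for some $a<1$. Applying (\ref{eq-claim}) along it gives $d_{\TV}(t_n-1)\ra0$, which contradicts the definition of $t_n$. This proves (i).
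\end{proof}

\begin{proof}[Proof of Theorem \ref{t-Peres} (The continuous time case)]
Repeat the argument with $\lambda$ in place of $\lambda^*$ and without rounding. In the proof of (\ref{eq-claim}), take $t=m$, write $h_t=\mu_t/U$, and use
\[
 \mathcal A=\{h_t(X(t))\le2/\epsilon\},\qquad\mathcal B=\{h_{t''}(X(t''))>M\}.
\]
Conditioning on $X(t)^{-1}X(t'')$ again gives $\Pp(\mathcal A\cap\mathcal B)\le2/(\epsilon M)$, so $\mu_{t''}(h_{t''}>M)<\epsilon'$. The first bound in Lemma \ref{l-contract} then gives $d^{(c)}_{\TV}(t''+\delta t)\le\epsilon'+Me^{-c\lambda\delta t}$. In the last paragraph of the proof, replace $t_n-1$ by $\sqrt a\,t_n$.
\end{proof}

\subsection{Proof of Theorem \ref{t-time}}

Let $h_i=h_i(t)$ be the density of the $i$th coordinate at time $t$. Then $h=\mu_t/U=\prod_ih_i$, and $\|h_i-1\|_2=\chi_i(p_it)$.

\begin{proof}[Proof of Theorem \ref{t-time}(1)]
We follow the method of \cite{LS14}. We may assume that $\lambda t$ is large. By (\ref{eq-one2}), $\delta:=\max_i\|h_i-1\|_\infty\le Ce^{-c\lambda t}$ is then small. With $\Lambda=\sum_i\log h_i$, we have
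\[
 d^{(c)}_{\TV}(t)=\mu_t(\Lambda>0)-U(\Lambda>0).
\]
The summands of $\Lambda$ are independent and $O(\delta)$ under both measures. By Taylor expansion, $\Lambda$ has mean $\frac12\sigma^2(1+O(\delta))$ under $\mu_t$ and mean $-\frac12\sigma^2(1+O(\delta))$ under $U$. Under both it has variance $\sigma^2(1+O(\delta))$. The Berry--Esseen theorem, together with the uniform estimate $\Phi(x(1+O(\delta)))=\Phi(x)+O(\delta)$, gives
\[
 |d^{(c)}_{\TV}(t)-\Psi(\sigma)|\le C(\delta+\delta/\sigma).
\]
This is at most $C\sqrt\delta$ if $\sigma\ge\sqrt\delta$. If $\sigma<\sqrt\delta$, then both $\Psi(\sigma)$ and $d^{(c)}_{\TV}(t)\le\frac12(e^{\sigma^2}-1)^{1/2}$ are at most $\sqrt\delta$.
\end{proof}

\begin{lem}\label{l-discrete}
Under either hypothesis of Theorem \ref{t-time}(3), if $m=m_n$ are integers with $\lambda m\ra\infty$, then $d_{\TV}(m)-\Psi(\sigma(m))\ra0$.
\end{lem}

\begin{proof}
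Note that $m\ra\infty$. Put $D(t)^2=\sum_i\|\partial_th_i\|_2^2$. By (\ref{eq-one2}) and $\|f*Q_i-f\|_2^2\le2\mathcal E(f)$, for $t\ge C/\lambda$ we have
\begin{equation}\label{eq-D}
 D(t)^2\le C\sum_ip_i\lambda_ie^{-c\lambda_it}\le\frac Ct\,e^{-c\lambda t}.
\end{equation}

\emph{The lazy case.} When $\lambda t$ is large, all $h_i$ are at least $1/2$. Under $\mu_t$, the variables $\partial_th_i/h_i$ are independent and centered. So the $\ell^1$-norm of $\partial_t\mu_t$ is at most $\sqrt2D(t)$, and (\ref{eq-D}) gives
\begin{equation}\label{eq-shift}
 \|\mu_{m+a\sqrt m}-\mu_m\|_{\TV}\ra0,\quad\forall a\in\mathbb R.
\end{equation}
Write $Q=\kappa\delta_{id}+(1-\kappa)Q'$, where $\kappa\in(0,1)$ is fixed and $Q'$ is a probability. Then $\nu_m$ and $\mu_t$ are mixtures of the convolution powers of $Q'$. The mixing laws are the binomial law $B_m$ with parameters $(m,1-\kappa)$ and the Poisson law $P_t$ with mean $(1-\kappa)t$.

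Center these laws at $(1-\kappa)m$ and rescale by $\sqrt m$. By the local limit theorem, the histograms of $B_m$ and $P_{m+a\sqrt m}$ converge in $L^1(\mathbb R)$ to the densities of $\mathcal N(0,\kappa(1-\kappa))$ and $\mathcal N((1-\kappa)a,1-\kappa)$. By Wiener's theorem, the translates of a Gaussian density span a dense subspace of $L^1(\mathbb R)$. So for each $\epsilon>0$ there are finitely many reals $a_j,b_j$, independent of $m$, with
\[
 \limsup_{m\ra\infty}\Big\|B_m-\sum_jb_jP_{m+a_j\sqrt m}\Big\|_{\ell^1}\le\epsilon.
\]
In particular $|\sum_jb_j-1|\le\epsilon$. Combining this with (\ref{eq-shift}) yields $\|\nu_m-\mu_m\|_{\TV}\ra0$. Theorem \ref{t-time}(1) finishes this case.

\emph{The symmetric case.} Suppose first that $\sigma=\sigma(m)$ is bounded. For $0\le x\le1$, we have $e^{-mx}(1-mx^2)_+\le(1-x)^m\le e^{-mx}$. For $\beta<0$, we have $|\beta|\le e^{-(1+\beta)}$. Summing over the eigenvalues $\beta=1-x$ of $K$, we get
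\begin{equation}\label{eq-L2}
 \Big\|\frac{\nu_m-\mu_m}{U}\Big\|_2^2=\sum_\beta(\beta^m-e^{-mx})^2\le2m\|\partial_th(m)\|_2^2+2\tr e^{-2m(I+K)}.
\end{equation}
Expand the derivative of $h=\prod_ih_i$. Using $\prod_i\|h_i\|_2^2\le e^{\sigma^2}$ and $|\langle\partial_th_i,h_i\rangle|\le\|\partial_th_i\|_2\,\chi_i(p_im)$, we find
\[
 \|\partial_th(m)\|_2^2\le e^{\sigma^2}(1+\sigma^2)D(m)^2.
\]
By (\ref{eq-D}), the first term on the right of (\ref{eq-L2}) tends to $0$.

The trace in (\ref{eq-L2}) equals $\prod_i\tr e^{-2p_im(I+K_i)}$. Since the powers of $K_i$ have nonnegative traces,
\[
 \tr e^{-2u(I+K_i)}\le\tr e^{-2u(I-K_i)}=1+\chi_i(u)^2,\quad\forall u\ge0.
\]
By aperiodicity, some factor $j$ is not bipartite. It has a closed walk $s_1\cdots s_l=id$ of odd length $l\le2\rho_j+1$. Write $2f(x)$ as the alternating sum of the terms $f(xs_1\cdots s_{b-1})+f(xs_1\cdots s_b)$, $1\le b\le l$. This gives $4\|f\|_2^2\le2l^2\langle(I+K_j)f,f\rangle/\eta$, so $I+K_j\ge c/\rho_j^2$. Hence, for $u=p_jm$,
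\[
 \tr e^{-2u(I+K_j)}\le e^{-cu/\rho_j^2}\big(1+\chi_j(u/2)^2\big)\le Ce^{-c\lambda m}.
\]
The whole trace is at most $Ce^{\sigma^2}e^{-c\lambda m}\ra0$. Thus $\|\nu_m-\mu_m\|_{\TV}\ra0$, and Theorem \ref{t-time}(1) applies.

Passing to subsequences, it remains to treat the case $\sigma(m)\ra\infty$. Given $L$, let $m'>m$ be the first integer with $\sigma(m')\le L$. By (\ref{eq-one1}), $\sigma(m')\ge e^{-2}L$. The bounded case gives $d_{\TV}(m)\ge d_{\TV}(m')\ge\Psi(e^{-2}L)-o(1)$. Letting $L\ra\infty$ shows that $d_{\TV}(m)\ra1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-time}(2) and (3)]
We need three estimates on $\sigma$. First, (\ref{eq-one1}) gives
\begin{equation}\label{eq-s1}
 \sigma(t+u)\le e^{-c\lambda u}\sigma(t),\quad\forall t,u\ge0.
\end{equation}
Second, if $i$ attains the maximum defining $\tau$, then $i\ge\frac12e^{2\lambda_i\tau}$. So, by (\ref{eq-one1}),
\begin{equation}\label{eq-s2}
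 \sigma(t)^2\ge ie^{-2\lambda_it}\ge\tfrac12e^{2\lambda(\tau-t)},\quad\forall t\le\tau.
\end{equation}
Third, put $x=\lambda\tau$ and $t=\tau+B\log(2+x)/\lambda$, where $B$ is a large constant. Since $2\lambda_i\tau\ge\log(i+1)$,
\[
 \sum_ie^{-2\lambda_i(\tau+1/\lambda)}\le\sum_{i\ge1}(i+1)^{-1-1/x}\le x.
\]
Writing $\lambda_i=y\lambda$ in the first bound of (\ref{eq-one2}), we obtain, for $B=B(A,d,\eta)$ large enough,
\begin{equation}\label{eq-s3}
 \sigma(t)^2\le Cx\big(x+B\log(2+x)\big)^C\sup_{y\ge1}y^Ce^{-2y(B\log(2+x)-1)}\le1.
\end{equation}

Let $d(\cdot)$ and $T(\cdot)$ denote the distance and the mixing time in either time setting. By part (1) and Lemma \ref{l-discrete},
\begin{equation}\label{eq-approx}
 \lambda t_n\ra\infty\quad\Longrightarrow\quad d(t_n)-\Psi(\sigma(t_n))\ra0.
\end{equation}
Suppose that $\lambda\tau$ is bounded along a subsequence. By (\ref{eq-s1}), (\ref{eq-s3}) and (\ref{eq-approx}), along it $d(t_n)\ra0$ whenever $\lambda t_n\ra\infty$. So $\lambda T(\epsilon)$ is bounded there for every $\epsilon$. As $\lambda^*\le\lambda$, the product condition fails, and there is no cutoff by Theorem \ref{t-Peres}.

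Suppose now that $\lambda\tau\ra\infty$, and let $\sigma(t^*)=1$. By (\ref{eq-s2}) and (\ref{eq-s3}),
\[
 -1\le\lambda(t^*-\tau)\le B\log(2+\lambda\tau).
\]
By (\ref{eq-s1}), $\sigma(t^*+u/\lambda)\le e^{-cu}$ and $\sigma(t^*-u/\lambda)\ge e^{cu}$ for $0\le u\le\lambda t^*$. Then (\ref{eq-approx}) gives $T(\epsilon)=t^*+O(1/\lambda)$ for every $\epsilon$. Rounding costs at most $1\le2/\lambda$. This proves the cutoff at $\tau$ and both estimates on the mixing times. Finally, (\ref{eq-approx}) shows that $d(t)-\Psi(\sigma(t))\ra0$ uniformly for $t\ge\tau/2$. For $t\le\tau/2$, both terms tend to $1$ uniformly, by (\ref{eq-s2}) and monotonicity.
\end{proof}

\appendix

\section{Auxiliary results}

The first lemma is the Nash inequality argument of Diaconis and Saloff-Coste \cite{DS96}.

\begin{lem}\label{l-Nash}
Let $Q$ be a probability on a group, with $Q\ge\eta$ on its support. Suppose that $V(m)\ge A^{-1}(m/R)^dV(R)$ for $1\le m\le R$, where $R$ is a positive integer. Then $\sum_x\mu_t(x)^2\le4A/V(R)$ for $t\ge CR^2$.
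\end{lem}

\begin{proof}
Let $u(t)=\|\mu_t\|_2^2$. Comparing $\mu_t$ with the average of its right translates by $S^m$ and using (\ref{eq-path}), we get
\[
 \sqrt u\le m\sqrt{2\mathcal E(\mu_t)/\eta}+V(m)^{-1/2}.
\]
So $u'\le-\eta u/(4m^2)$ whenever $u\ge4/V(m)$. For $j\ge0$, put $m_j=\lceil2^{-j}R\rceil$ and $u_j=4A2^{jd}/V(R)\ge4/V(m_j)$. The decreasing function $u$ spends time at most $Cm_j^2$ in $[u_j,u_{j+1}]$. Since $V(R)\le AR^dV(1)\le CR^d$, we have $u_j\ge1=u(0)$ once $j\ge\log_2R+C$. Summing over the smaller $j$ gives a total time of at most $CR^2$.
\end{proof}

\begin{lem}\label{l-tensor}
For $1\le i\le k$, let $M_i,M_i'$ be operators from one $L^2$ space of a probability measure to another. Suppose that both send $1$ to $1$, and send functions of mean zero to functions of mean zero with norm at most $r<1$. If $\|M_i-M_i'\|\le\theta$ for all $i$, then $\|\bigotimes_iM_i-\bigotimes_iM_i'\|\le\theta/(1-r)$.
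\end{lem}

\begin{proof}
Split each space into constants and functions of mean zero. The tensor products then split orthogonally into summands indexed by the subsets of $\{1,\dots,k\}$, and both operators respect this splitting. They agree on the summand of the empty set. On the summand of a set of size $j\ge1$, telescoping bounds their difference by $j\theta r^{j-1}\le\theta/(1-r)$.
\end{proof}

\begin{lem}\label{l-Poisson}
Let $N$ be a finite vector of independent Poisson processes, and let $t=r^2t'$ with $0<r<1$. Conditional expectation given $N(t)$ has norm at most $r$ on the functions of $N(t')$ of mean zero. Moreover, for every $\epsilon>0$ there is $m_0=m_0(\epsilon,r)$ with the following property. If every coordinate of $N(t)$ has mean at least $m_0$, then
\[
 \E f(N(t))g(N(t'))\ge\tfrac12\epsilon^{2/(1-r)}
\]
for all $[0,1]$-valued $f,g$ with $\E f(N(t))\ge\epsilon$ and $\E g(N(t'))\ge\epsilon$.
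\end{lem}

\begin{proof}
Consider one coordinate, with means $m$ and $m'=m/r^2$ at times $t$ and $t'$. The monic Charlier polynomials $c_j(x;m)$ are defined by $\sum_jc_j(x;m)z^j/j!=(1+z)^xe^{-mz}$. They form an orthogonal basis for the Poisson law of mean $m$, with squared norms $j!m^j$. Their generating function is a martingale along the process. So the normalized polynomials $C_j$ satisfy
\[
 \E[C_j(N(t');m')\,|\,N(t)]=r^jC_j(N(t);m).
\]
Taking tensor products gives the first assertion.

Let $q_m$ be the nondecreasing map that carries the standard normal law $\gamma$ to the Poisson law of mean $m$, and put $\varphi_j^m=C_j(q_m(\cdot);m)$. Define an operator on $L^2(\gamma)$ by
\[
 M_mg=\sum_{j\ge0}r^j\langle g,\varphi_j^{m'}\rangle\varphi_j^m.
\]
For one coordinate, $\E f(N(t))g(N(t'))=\langle f\circ q_m,M_m(g\circ q_{m'})\rangle$. For several coordinates the same identity holds with tensor products.

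As $m\ra\infty$, we have $(q_m(x)-m)/\sqrt m\ra x$, and all moments of the standardized Poisson law converge to those of $\gamma$. Hence $\varphi_j^m$ converges pointwise to the $j$th normalized Hermite polynomial. All these functions have norm one, so the convergence holds in $L^2(\gamma)$. It follows that $M_m$ converges in operator norm to the Mehler operator with correlation $r$. By Lemma \ref{l-tensor}, the tensor products converge as well, uniformly in the number of coordinates, as the smallest mean tends to infinity. For the Mehler operator, Proposition \ref{p-quoted}(d) gives the lower bound $\epsilon^{2/(1-r)}$, because $f^{1-r}\ge f$ and $g^{1-r}\ge g$. This proves the second assertion.
\end{proof}

\end{document}
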